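\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\ID}{\mathbb D}
\newcommand{\IB}{\mathbb B}
\newcommand{\IH}{\mathbb H}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Optimal targets for maps with controlled Laplacian]{Optimal target domains for quasiconformal maps with controlled Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise the Lipschitz Jordan domains $\Omega$ for which every quasiconformal map $w$ of the unit disc onto $\Omega$ with $\Delta w\in L^p$, $p>2$, is Lipschitz continuous. The criterion is a one-sided comparison of areas. It does not depend on $p$, and it is necessary already for harmonic maps. We also find the exact, strictly stronger, criterion at the endpoint $\Delta w\in L^{2,1}$. Both criteria remain sufficient for quasidiscs and in every dimension.
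\end{abstract}

\maketitle

\section{Introduction}

A sense-preserving homeomorphism $w\in W^{1,2}_{\rm loc}$ between plane domains is $K$-quasiconformal if $|w_{\bar z}|\le\frac{K-1}{K+1}|w_z|$ almost everywhere; see \cite{AIM} for the basic theory. Quasiconformal self-maps of the unit disc $\ID$ are in general only H\"older continuous, but the harmonic ones are bi-Lipschitz by a theorem of Pavlovi\'c \cite{P}. Kalaj and Saksman \cite[Theorem 1]{KS} showed that the upper bound survives a large deviation from harmonicity: a quasiconformal map $w$ of $\ID$ onto a $C^2$ Jordan domain is Lipschitz if $\Delta w\in L^p(\ID)$ for some $p>2$, whereas $p=2$ does not suffice. They indicated an extension to the classes $C^{1,\alpha}$, and left aside the question of the optimal hypothesis on the domain.

For $C^2$ targets their theorem has been carried over to $\IR^d$ \cite{KZl} and to elliptic differential inequalities \cite{K23}. More is known for harmonic maps. Kalaj \cite{K15} treated Dini-smooth Jordan domains. In space, the ball was considered in \cite{AM}, $C^{1,\alpha}$ domains in \cite{GK}, and $C^{1,\rm Dini}$ domains recently by Kalaj and Zhong \cite[Appendix C]{KZh}; the last two papers also allow sources other than the ball. All these hypotheses are two-sided smoothness conditions.

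Here we ask for a condition on the target that is both necessary and sufficient. Let $\Omega\subset\IR^d$ be a domain, $\xi\in\partial\Omega$ and $t>0$. Define
\[
a(\xi,t)=\min_H\frac{|(H\setminus\Omega)\cap B(\xi,t)|}{t^d},\qquad
b(\xi,t)=\min_H\frac{|(\Omega\setminus H)\cap B(\xi,t)|}{t^d},
\]
where $H$ runs over the open half-spaces with $\xi\in\partial H$. Thus $a$ measures how much $\Omega$ falls short of a half-space, and $b$ how much it exceeds one. The difference of the two volumes does not depend on $H$, so the same half-space realises both minima. Our main result reads as follows.

\begin{theorem}\label{th:main}
Let $\Omega\subset\IC$ be a bounded Lipschitz Jordan domain and let $2<p\le\infty$. The following are equivalent.
\begin{itemize}
\item[(i)] Every quasiconformal map $w$ of $\ID$ onto $\Omega$ with $\Delta w\in L^p(\ID)$ is Lipschitz.
\item[(ii)] Every harmonic quasiconformal map of $\ID$ onto $\Omega$ is Lipschitz.
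\item[(iii)] The domain satisfies
\begin{equation}\label{C}\tag{C}
\sup_{\xi\in\partial\Omega}\ \sup_{0<r<1}\int_r^1\big(\Lambda a(\xi,t)-b(\xi,t)\big)\frac{dt}t<\infty\quad\text{for every }\Lambda>0.
\end{equation}
\end{itemize}
\end{theorem}
\noindent The proof occupies Sections \ref{se:suff} and \ref{se:nec}.

The second result concerns the endpoint for the Laplacian, which is the Lorentz space $L^{2,1}$. There the condition has to hold on every range of scales.

\begin{theorem}\label{th:end}
Let $\Omega\subset\IC$ be a bounded Lipschitz Jordan domain. Every quasiconformal map $w$ of $\ID$ onto $\Omega$ with $\Delta w\in L^{2,1}(\ID)$ is Lipschitz if and only if
\begin{equation}\label{C*}\tag{C$^*$}
\sup_{\xi\in\partial\Omega}\ \sup_{0<r<r'\le1}\int_r^{r'}\big(\Lambda a(\xi,t)-b(\xi,t)\big)\frac{dt}t<\infty\quad\text{for every }\Lambda>0.
\end{equation}
This condition is strictly stronger than \eqref{C}. The space $L^{2,1}$ cannot be replaced by $L^{2,q}$ with $q>1$, even when $\Omega=\ID$.
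\end{theorem}
\noindent This is proved in Section \ref{se:end}.

For the positive statements neither the dimension nor the graph property of the boundary matters. Call a bounded domain $\Omega\subset\IR^d$ \emph{admissible} if it is uniform and
\begin{equation}\label{thick}
|B(\xi,t)\setminus\Omega|\ge ct^d\qquad\text{for all }\xi\notin\Omega,\ t>0,
\end{equation}
with some $c>0$. Bounded Lipschitz domains and bounded quasidiscs are admissible.

\begin{theorem}\label{th:space}
Let $w$ be a quasiconformal map of the unit ball $\IB\subset\IR^d$, $d\ge2$, onto an admissible domain. Then $w$ is Lipschitz in each of the following cases:
\begin{itemize}
\item[(i)] \eqref{C} holds and $\Delta w\in L^p(\IB)$ for some $p>d$;
\item[(ii)] \eqref{C*} holds and $\Delta w\in L^{d,1}(\IB)$.
\end{itemize}
\end{theorem}

Discarding the term $b$ gives a criterion that is easy to check.

\begin{corollary}\label{co}
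If $\Omega$ is admissible and $\sup_\xi\int_0^1a(\xi,t)\,dt/t<\infty$, then every quasiconformal map $w$ of $\IB$ onto $\Omega$ with $\Delta w\in L^{d,1}(\IB)$ is Lipschitz. This covers $C^{1,\rm Dini}$ domains, and Lipschitz domains with a uniform interior ball condition. For bounded convex plane domains the integral condition is also necessary, already for harmonic maps.
\end{corollary}

One-sided Dini conditions are familiar from the Hopf boundary lemma, see \cite{S,AN}, and $a,b$ are one-sided versions of the $L^1$ flatness numbers of Dorronsoro and Jones. The other borrowed ideas are credited where they are used. We prove necessity only for Lipschitz domains in the plane; see Remark \ref{re:open}.

\section{Proof of Theorem \ref{th:space}: sufficiency of the area conditions}\label{se:suff}

Points of the upper half-space $\IH$ are written $z=(x,y)$, with $x\in\IR^{d-1}$ and $y>0$. Let $B_r^+=B(0,r)\cap\IH$ and $S_r^+=\partial B(0,r)\cap\IH$. We write $Pf$ for the Poisson integral of $f$, and $f_\pm=\max(\pm f,0)$. The first lemma is used in both halves of the paper. In the plane it is a form of the known bound of area by half-plane capacity, compare \cite{LLN}.

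\begin{lemma}\label{le:stop}
Let $f\in L^1(\IR^{d-1})$ and $\gamma>0$. There is a function $\ell\ge0$ such that $P|f|(x,y)>\gamma y$ exactly when $y<\ell(x)$. Put $B_x=B((x,0),\ell(x))$.

\noindent{\rm(i)} If $f$ is continuous and non-zero at $x$, then $\ell(x)>0$. If $\ell(x)>0$, then $P|f|(x,\ell(x))=\gamma\ell(x)$, and the mean of $|f|$ over $\{|x'-x|<\ell(x)\}$ is at most $C_d\gamma\ell(x)$.

\noindent{\rm(ii)} One has $\int\ell\le\|f\|_1/\gamma$. If the balls $B_{x_i}$ are disjoint, then $\sum_i\ell(x_i)^d\le C_d\|f\|_1/\gamma$.
\end{lemma}

\begin{proof}
The existence of $\ell$ and part (i) follow from the formula
\[
y^{-1}P|f|(x,y)=c_d\int|f(x')|\,(|x-x'|^2+y^2)^{-d/2}\,dx'.
\]
For the first claim of (ii) we may assume, by Fatou's lemma, that $0\le f\in C_c^\infty$. Let $h=Pf$ and $E=\{h>\gamma y\}$, a bounded set. Since $(h-\gamma y)_+$ and $h$ have the same boundary values,
\[
\int_E\nabla(h-\gamma y)\cdot\nabla h=\int_{\IH}|\nabla h|^2 .
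\]
Hence $0\ge\int_Eh_y=\int(\gamma\ell-f)\,dx$, that is, $|E|=\int\ell\le\|f\|_1/\gamma$. By Harnack's inequality, $P|f|>c\gamma y$ on a fixed proportion of each $B_x$. So the second claim follows from the first, applied with $c\gamma$.
\end{proof}

We also need Carleman's classical formula. Put $\cM_r(u)=r^{-d-1}\int_{S_r^+}yu\,dS$. If $u$ is continuous on $\overline{B_r^+}$ and $\Delta u\ge-G$ with $G\in L^1$, then for $r'<r$
\begin{equation}\label{carleman}
\cM_{r'}(u)-\cM_r(u)\le\int_{r'}^r\Big(\int_{|x|<t}u(x,0)\,dx+\int_{B_t^+}yG\Big)\frac{dt}{t^{d+1}},
\end{equation}
with equality if $u$ is harmonic and $G=0$. Indeed, for smooth $u$ Green's identity gives $t^{d+1}\frac d{dt}\cM_t(u)=\int_{B_t^+}y\Delta u-\int_{|x|<t}u(x,0)\,dx$. The general case follows by vertical translation and mollification.

Now let $w$ be as in Theorem \ref{th:space}. In the rest of this section the constants, including those implicit in $\lesssim$ and $\approx$, may depend on $w$ and $\Omega$, but not on the boundary point or the scale. A quasiconformal map between bounded uniform domains extends to a quasisymmetric map of the closures \cite{V}. We freely use the elementary properties of quasisymmetric maps \cite[Chapters 10--11]{H}.

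Fix $\zeta\in\partial\IB$ and translate so that $w(\zeta)=0$. Let $M:\IH\to\IB$ be a M\"obius map with $M(0)=\zeta$ and $M(0,1)=0$. For a unit vector $\nu$ put $H_\nu=\{\langle\cdot,\nu\rangle>0\}$ and
\[
W=w\circ M,\qquad V_\nu=|M'|^{(d-2)/2}\langle W,\nu\rangle .
\]
On $B_1^+$ we have $|M'|\approx1$ and, by Kelvin's formula, $|\Delta V_\nu|\le G:=C|(\Delta w)\circ M|$. By quasisymmetry there is $R\ge8$ such that
\begin{equation}\label{R}
|W(z)|\ge2\sup_{B_{4r}^+}|W|\qquad\text{whenever }|z|\ge Rr\text{ and }Rr\le1 .
\end{equation}
Set
\[
r_j=R^{-j},\qquad\rho_j=\sup_{B_{r_j}^+}|W|,\qquad D_j=\rho_j/r_j,\qquad t_j=2\rho_{j-1}.
\]
Then $2\le t_j/t_{j+1}\le C$ and $D_{j+1}\approx D_j$. Our aim is to bound $D_j$. We measure flatness in the source and in the target by
\begin{gather*}
F_j^\pm(\nu)=\frac1{r_j^{d-1}\rho_j}\int_{|x|<r_j}(V_\nu)_\pm(x,0)\,dx,\qquad F_j=F_j^++F_j^-,\\
A_j^+(\nu)=\frac{|(H_\nu\setminus\Omega)\cap B(0,t_j)|}{t_j^d},\qquad
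A_j^-(\nu)=\frac{|(\Omega\setminus H_\nu)\cap B(0,t_j)|}{t_j^d}.
\end{gather*}
These quantities are uniformly bounded and uniformly Lipschitz in $\nu$. The Laplacian enters through
\[
\varepsilon_j=\sup_z\int_{B^+_{r_{j-1}}}\frac{G(z')\,dz'}{|z-z'|^{d-1}},\qquad s_j=r_j^{1-d}\int_{B_{r_j}^+}G\le\varepsilon_j .
\]

Condition \eqref{thick} implies that
\begin{equation}\label{height}
\langle\xi,\nu\rangle\lesssim A_j^+(\nu)^{1/d}\rho_j\qquad\text{if }\xi\notin\Omega\text{ and }|\xi|\le\rho_{j-1}.
\end{equation}
Hence, if $A_j^+(\nu)$ is small, a segment of the ray $\IR_+\nu$ lies in $\Omega$ and joins $W(B_{r_j}^+)$ to its complement. This segment meets $W(S_{r_j}^+)$. By quasisymmetry there is therefore $c_1>0$ such that
\begin{equation}\label{cap}
A_j^+(\nu)\le c_1\ \Longrightarrow\ V_\nu\gtrsim\rho_j\text{ on a cap of }S_{r_j}^+\text{ of radius}\approx r_j .
\end{equation}

The next lemma compares the two notions of flatness while keeping track of signs.

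\begin{lemma}\label{le:compare}
There is $c_0>0$ such that if $\varepsilon_j\le c_0D_j$, then for all $\nu$ and $0<\delta<1$
\[
F_j^+(\nu)\le\delta F_{j-1}(\nu)+C_\delta A_j^+(\nu),\qquad A_{j+2}^-(\nu)\lesssim F_{j-1}(\nu)+A_j^+(\nu).
\]
\end{lemma}

\begin{proof}
Rescale so that $r_j=\rho_j=1$. Write $V=V_\nu$, $e=A_j^+(\nu)$ and $f=V(\cdot,0)\mathbf 1_{\{|x|<R\}}$, so that $\|f\|_1\approx F_{j-1}(\nu)$. By \eqref{height}, $f_+\lesssim e^{1/d}$. Thus both claims are immediate if $e$ or $\|f\|_1$ is bounded below. We may therefore assume that $e$, $\|f\|_1$ and $c_0$ are small, and we write $o(1)$ for quantities that tend to zero with them.

By equicontinuity, $\sup|f|=o(1)$. By \eqref{R}, the part of $\partial\Omega$ in the ball $B(0,2\sup_{B_4^+}|W|)$ then lies in a slab of width $o(1)$ around $\partial H_\nu$. The part of this ball above the slab lies in $\Omega$, because $e$ is small. By \eqref{thick}, the part below the slab lies outside $\Omega$. Consequently $V\ge-o(1)$ in $B_4^+$.

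Let $v$ be the Green potential in $\IH$ with $\Delta v=\mathbf 1_{B_4^+}\Delta V$. The gradient of the Green function is $O(|z-z'|^{1-d})$, so $|v|\lesssim c_0y$. The function $u=V-Pf-v$ is harmonic and uniformly bounded in $B_4^+$, and vanishes for $y=0$. Moreover $u\ge-o(1)$, and $u\gtrsim1$ somewhere on $S_1^+$ by \eqref{cap}. Odd reflection, compactness, and Hopf's lemma for the limit functions show that $u\approx y$ in $B_3^+$. Thus, for some $c_2>0$,
\begin{equation}\label{linear}
c_2y\le V-Pf\le Cy\qquad\text{in }B_3^+ .
\end{equation}

Apply Lemma \ref{le:stop} with a small fixed $\gamma<c_2$. As $\|f\|_1$ is small, $\ell\le1/5$. We claim that for $|x|<1$ with $\ell=\ell(x)>0$,
\begin{equation}\label{cell}
\operatorname{diam}W(5B_x\cap\IH)\approx\ell\qquad\text{and}\qquad|V|\lesssim\ell\ \text{ in }5B_x\cap\IH .
\end{equation}
Let $z=(x,\ell)$. On $B(z,\ell/2)$ we have $|V|\lesssim\ell$, by \eqref{linear} and Harnack's inequality. The image of this ball contains a ball of radius comparable to the diameter in \eqref{cell}. This proves both upper bounds. Also $V(z)\ge(c_2-\gamma)\ell$, while $|f(x')|\le C_d\gamma\ell$ for some $|x'-x|<\ell$. For small $\gamma$ this proves the lower bound.

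By \eqref{linear}, the balls $B_x$ with $|x|<1$ cover $B_1^+\cap\{V\le0\}$. Vitali's lemma, \eqref{cell} and Lemma \ref{le:stop}(ii) show that the image of this set has volume $\lesssim\|f\|_1$. Since $\Omega\cap B(0,t_{j+2})\subset W(B_1^+)$ by \eqref{R}, the second claim follows.

For the first claim, let $E=\{|x|<1:f(x)>\delta\ell(x)\}$. Choose disjoint balls $B_{x_i}$, $x_i\in E$, such that the balls $5B_{x_i}$ cover $E$. By \eqref{cell},
\[
\int_{|x|<1}f_+\le\delta\int\ell+C\sum_i\ell(x_i)^d .
\]
For small $c$, the balls $B(W(x_i),c\delta\ell(x_i))$ lie in $H_\nu\cap B(0,t_j)$. They are disjoint, by \eqref{cell} and quasisymmetry. So \eqref{thick} gives $\sum_i\ell(x_i)^d\lesssim\delta^{-d}e$. As $\int\ell\lesssim\|f\|_1$, it remains to rename $\delta$.
\end{proof}

\begin{proposition}\label{pr:growth}
If $\varepsilon_j\le c_0D_j$ for $m\le j\le k$, then
\[
\log\frac{D_k}{D_m}\le C+\int_{t_k}^{t_m}\big(Ca(0,t)-c\,b(0,t)\big)\frac{dt}t+C\sum_{j=m}^k\frac{s_j}{D_j}.
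\]
\end{proposition}

\begin{proof}
Let $\nu_m,\dots,\nu_k$ be arbitrary unit vectors. Abbreviate $F_j^\pm=F_j^\pm(\nu_j)$ and $A_j^+=A_j^+(\nu_j)$, and put $a_j=a(0,t_j)$, $b_j=b(0,t_j)$. If $A_j^+\le c_1$, define
\[
Q_j=\cM_{r_j}\big(V_{\nu_j}+\Gamma(V_{\nu_j})_+\big),
\]
and otherwise put $Q_j=D_j$. By \eqref{cap} we can fix $\Gamma$ so large that $Q_j\approx D_j$ in all cases. Kato's inequality gives $\Delta(V_\nu+\Gamma(V_\nu)_+)\ge-(1+\Gamma)G$. So \eqref{carleman} and $\log x\le x-1$ yield
\[
\log\frac{Q_{j+1}}{Q_j}\le CF_j^+-cF_{j+1}^-+C\Big(|\nu_j-\nu_{j+1}|+A_j^++A_{j+1}^++\frac{s_j}{D_j}\Big).
\]
(If $A_j^+$ or $A_{j+1}^+$ exceeds $c_1$, this holds trivially.) Let $\mathcal E=\sum A_j^++\sum|\nu_j-\nu_{j+1}|$. Lemma \ref{le:compare} gives
\[
\sum F_j^+\le\delta\sum F_j+C_\delta(1+\mathcal E),\qquad\sum b_j\lesssim\sum F_j+1+\mathcal E .
\]
We sum over $j$, write $F_j^-=F_j-F_j^+$, and fix $\delta$ small. The result is
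\begin{equation}\label{anynu}
\log\frac{D_k}{D_m}\le C(1+\mathcal E)-c\sum b_j+C\sum\frac{s_j}{D_j}.
\end{equation}

It remains to choose the directions. Given an integer $N$, pick a residue class modulo $N$ that carries at most $1/N$ of $\sum b_j$. If $j=m$ or $j$ is in this class, let $\nu_j$ minimise $A_j^+(\nu)$. Otherwise let $\nu_j=\nu_{j-1}$. If $j'$ is the last index before $j$ at which a minimiser was chosen, then $A_j^+(\nu_{j-1})\le C^Na_{j'}$. Since $A_j^-(\nu)-A_j^+(\nu)=b_j-a_j$ for all $\nu$, a change of direction at $j$ satisfies
\[
|\nu_{j-1}-\nu_j|\lesssim(A_j^++A_j^-)(\nu_{j-1})+(A_j^++A_j^-)(\nu_j)\lesssim C^Na_{j'}+a_j+b_j .
\]
Thus $\mathcal E\le C_N\sum a_j+CN^{-1}\sum b_j$, and for large $N$ the last term is absorbed in \eqref{anynu}. Finally, $t^da(0,t)$ and $t^db(0,t)$ increase with $t$. So the sums may be replaced by integrals, at the cost of changing the constants.
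\end{proof}

\begin{proof}[Proof of Theorem \ref{th:space}]
Put $2\theta=1-d/p$ in case (i), and $\theta=0$ in case (ii). By H\"older's inequality, in its Lorentz form in case (ii),
\[
\varepsilon_j\lesssim r_j^\theta\qquad\text{and}\qquad\sum_js_jr_j^{-\theta}\lesssim1 .
\]
Choose $C_0$ so that $D_1\le C_0r_1^\theta$ and $\varepsilon_j\le c_0C_0r_j^\theta$ for all $j$. Suppose that $D_k>C_0r_k^\theta$. Let $m$ be the least index such that $D_j>C_0r_j^\theta$ for all $m\le j\le k$. Then $D_m\approx D_{m-1}\lesssim r_m^\theta$, and Proposition \ref{pr:growth} gives
\[
\log D_k\le C-\theta m\log R+\int_{t_k}^{t_m}(Ca-cb)\frac{dt}t .
\]
In case (ii) the right side is bounded above, by \eqref{C*}. In case (i) we use $\int_{t_m}^{t_1}b\,dt/t\lesssim m$. The right side is then at most $C+\int_{t_k}^{t_1}(Ca-c'b)\,dt/t$ with some $c'>0$, and this is bounded above by \eqref{C}.

We have shown that $|w(z)-w(\zeta)|\lesssim|z-\zeta|$ for all $z\in\IB$ and $\zeta\in\partial\IB$. The Newtonian potential $v$ of $\mathbf 1_\IB\Delta w$ is Lipschitz, since $\Delta w\in L^{d,1}$. Hence the harmonic map $w-v$ has oscillation $\lesssim1-|z|$ on $B(z,1-|z|)$, and so its gradient is bounded.
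\end{proof}

\section{Proof of Theorem \ref{th:main}: harmonic maps that are not Lipschitz}\label{se:nec}

We now work in the plane. For a harmonic quasiconformal map $w=u+iv$ on $\IH$ define
\[
\Phi=w_z-\overline{w_{\bar z}}=v_y+iv_x,\qquad\tau=\frac{w_z+\overline{w_{\bar z}}}{\Phi}=\frac{u_x-iu_y}\Phi .
\]
Both functions are analytic. By Lewy's theorem $\Phi$ has no zeros, and $\tau$ takes values in a compact subset of the right half-plane. Conversely, a quasiconformal solution of $\overline{w_{\bar z}}=\frac{\tau-1}{\tau+1}w_z$ with such an analytic $\tau$ is harmonic; see \cite{D}.

Call a bounded quasidisc $\Omega$ \emph{$\eta$-flat at $0$} if near $0$ it coincides with $\{v>\phi(u)\}$, where $\phi:\IR\to\IR$ is $\eta$-Lipschitz and $\phi(0)=0$. For harmonic quasiconformal self-maps of $\IH$ fixing $\infty$, the function $\Phi$ is constant \cite{KP}. We need a stable form of this fact.

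\begin{lemma}\label{le:flat}
Given $K\ge1$ and $\gamma>0$, there is $\eta>0$ with the following property. Let $\Omega$ be $\eta$-flat at $0$, and let $w$ be a harmonic $K$-quasiconformal map of $\IH$ onto $\Omega$ with $w(0)=0$. Then for $z=x+iy$ near $0$
\[
|\arg\Phi(z)|\le\gamma,\qquad y\Big|\frac{\Phi'(z)}{\Phi(z)}\Big|\le\gamma,\qquad\frac1{10y}\int_{x-5y}^{x+5y}\Big|\frac{\Phi(x')}{\Phi(z)}-1\Big|\,dx'\le\gamma .
\]
Moreover, near $0$ the function $u|_\IR$ is absolutely continuous with derivative $\re(\tau\Phi)$.
\end{lemma}

\begin{proof}
Suppose that the first bound fails for maps $w_k=u_k+iv_k$ with $\eta_k\to0$, at points $z_k$ that may be taken as close to $0$ as we wish. Near $0$, the map $u_k+i(v_k-\phi_k(u_k))$ extends by reflection to a $2K$-quasiconformal map. Normalise it by increasing real affine maps in the source and target, so that $z_k$ becomes $i$, and $0$ and $1$ are fixed. A subsequence converges locally uniformly to a quasiconformal map of $\IC$ preserving $\IH$. The normalised $w_k$ have the same limit in $\IH$, so the limit is harmonic there. Its imaginary part is positive and vanishes on $\IR$, hence equals $cy$. Thus $\arg\Phi_k(z_k)\to0$, a contradiction.

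Now use the first bound with a much smaller $\gamma'$. The second bound is then the gradient estimate for $\arg\Phi$. Also $\Phi$ belongs to $H^2$ of the half-disc $B(x,10y)\cap\IH$, which gives the absolute continuity. Let $\omega$ be the harmonic measure of this half-disc at $z$. Since $\cos(2\gamma')|\Phi|^2\le\re\Phi^2$, we get
\[
\int|\Phi/\Phi(z)-1|^2\,d\omega\le\frac1{\cos2\gamma'}-1 .
\]
As $d\omega\ge c\,dx'/y$ for $|x'-x|<5y$, the third bound follows.
\end{proof}

We would like to prescribe $\re\tau$ on the boundary, but this usually makes $\im\tau$ unbounded. The following correction lemma removes the difficulty. Its proof is modelled on Bourgain's analytic partition of unity \cite{B} and Kislyakov's analytic cut-off functions (see \cite{Ki}), and it uses Rubio de Francia's iteration. We write
\[
\mathcal Hf(z)=\frac1{\pi i}\int_\IR\frac{f(x)\,dx}{x-z},
\]
so that $\re\mathcal Hf=Pf$ for real $f$.

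\begin{lemma}\label{le:correct}
Let $L$ exceed a large absolute constant. Let $I$ be a bounded interval, $\varrho:I\to[0,L]$ measurable, $h:I\to[1,\infty)$ integrable, and $\theta\in\IR$. There are an analytic function $\sigma$ on $\IH$ and a set $E\subset I$ with
\[
\re\sigma\ge0,\qquad|\sigma|\le2L^8,\qquad\int_Eh\le e^{-\sqrt L/2}\int_Ih,
\]
such that $|\re\sigma-\varrho|\le1/L$ at almost every point of $I\setminus E$ at which $\dist(\log h-\theta,L\IZ)\ge2\sqrt L$.
\end{lemma}

\begin{proof}
Put $q_0=\sqrt h\,\mathbf 1_I$ and $q_{m+1}=|\im\mathcal Hq_m|$ on $\IR$, and let $W=\mathcal H(\sum_m2^{-m}q_m)$. Then $\re W\ge q_0$, $|\im W|\le2\re W$ and $\int_\IR|W|^2\le8\int_Ih$. For $k\in\IZ$ let $A_k=e^{(\theta+kL)/2}$ and $E_k=\{A_k\le q_0<A_{k+1}\}$. Define
\[
\tau_k=\mathcal H(\varrho\mathbf 1_{E_k}),\qquad Z_k=L^{-8}+\frac{A_k}W+\frac W{A_{k+1}},\qquad\sigma_k=\frac{\tau_k}{1+\tau_kZ_k}.
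\]
Either $\sigma_k\equiv0$ or $1/\sigma_k=1/\tau_k+Z_k$. Hence $\re\sigma_k\ge0$ and
\[
|\sigma_k|\le\frac1{\re Z_k}\le\min\Big(L^8,\frac{3|W|}{A_k},\frac{3A_{k+1}}{|W|}\Big).
\]
So $\sigma=\sum_k\sigma_k$ satisfies $|\sigma|\le L^8+7$. Let
\[
E=\big(I\cap\{|W|>e^{\sqrt L/2}q_0\}\big)\cup\bigcup_k\big(E_k\cap\{|\tau_k|>L^3\}\big).
\]
The integral of $h$ over the first set is at most $8e^{-\sqrt L}\int_Ih$. By M.~Riesz's theorem, $\|\tau_k\|_m\le CmL|E_k|^{1/m}$ for $m\ge2$. Taking $m=2L$ gives $|\{|\tau_k|>L^3\}|\le e^{-2L}|E_k|$. Since $h$ varies by a factor at most $e^L$ on $E_k$, the bound for $\int_Eh$ follows.

At a point of $E_k\setminus E$ that satisfies the distance condition, we have $e^{\sqrt L}A_k\le|W|\le e^{-\sqrt L/2}A_{k+1}$. There $\sum_{j\ne k}|\sigma_j|\le7e^{-\sqrt L/2}$ and $|Z_k|\le2L^{-8}$. The latter gives $|\sigma_k-\tau_k|\le4L^{-2}$. As $\re\tau_k=\varrho$ on $E_k$, the proof is complete.
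\end{proof}

For a graph it is convenient to replace $a$ and $a+b$ by
\begin{align*}
\alpha(u,t)&=\min_\lambda t^{-2}\int_{-t}^t\big(\phi(u+s)-\phi(u)-\lambda s\big)_+ds,\\
\beta(u,t)&=\min_\lambda t^{-2}\int_{-t}^t\big|\phi(u+s)-\phi(u)-\lambda s\big|\,ds .
\end{align*}
Both minima are attained at the same slopes $\lambda$, and $\alpha$, $\beta$, $|\lambda|$ are at most the Lipschitz constant of $\phi$.

\begin{proposition}\label{pr:construct}
For every $\Lambda_0>0$ there is $\eta>0$ with the following property. Let $\Omega$ be $\eta$-flat at $0$. Suppose that $u_n\to0$, $0<t_n^-<t_n^+\le1$ and
\begin{equation}\label{Theta}
\Theta_n:=\int_{t_n^-}^{t_n^+}\big(\Lambda_0\alpha(u_n,t)-\beta(u_n,t)\big)\frac{dt}t\to\infty .
\end{equation}
Then there is a harmonic quasiconformal map $w$ of $\IH$ onto $\Omega$ with $y|\Phi'/\Phi|\le1/100$ near $0$, and along a subsequence there are real $x_n\to0$ and $0<y_n^-<y_n^+\to0$, such that
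\[
|\Phi(x_n+iy_n^-)|\ge e^{\Theta_n}|\Phi(x_n+iy_n^+)|,\qquad\log\frac1{y_n^+}=O\Big(\log\frac1{t_n^+}+\sqrt{\Theta_n}\Big).
\]
\end{proposition}

\begin{proof}
On a sequence of scales we shall make the boundary map move slowly where the graph lies above its best line. In Carleman's formula this multiplies the contribution of $\alpha$ by a large factor $\Lambda$, while the contribution of $\beta$ grows only by $\log\Lambda$.

Let $\Lambda$ be large, depending only on $\Lambda_0$, and put
\[
L=\Lambda^{30},\qquad S=L^{20},\qquad R=S^{21}.
\]
The number $\eta\le1$ is chosen after $\Lambda$, and $n$ is always large. In this proof $c$, $C$ and the constants in $O(\cdot)$ are absolute, while $C_\Lambda$ may depend on $\Lambda$.

\smallskip
\noindent\emph{Step 1. The scales.} We mostly suppress the index $n$. Let $t^*=t_n^+e^{-\sqrt{\Theta_n}}$. For $t_0\in[t^*,Rt^*]$ put $t_j=t_0R^{-j}$, and let $J$ be the first index with $t_J<t_n^-$. By averaging we can choose $t_0$ so that the numbers $\alpha_j=\alpha(u_n,t_j)$ satisfy
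\begin{equation}\label{offset}
\sum_{j<J}\alpha_j\ge\frac1{\log R}\int_{t_n^-}^{t^*}\alpha(u_n,t)\frac{dt}t .
\end{equation}
Call $j<J$ \emph{active} if $u_n=0$ or $|\log(t_j/|u_n|)|\ge\sqrt{\Theta_n}$. Only $O(\sqrt{\Theta_n})$ indices are inactive.

Let $\lambda_j$ be an optimal slope at the scale $t_j$, and set
\[
\varphi_j(s)=\frac{\phi(u_n+t_js)-\phi(u_n)}{t_j}-\lambda_js,\qquad B_j^0=\int_{t_j/R}^{2Rt_j}\beta(u_n,t)\frac{dt}t .
\]
If $t\le t'\le2t$, then $\beta(u_n,t)\le4\beta(u_n,t')$, and the optimal slopes at these two scales differ by at most $C\beta(u_n,t')$. Therefore
\begin{equation}\label{B0}
|\lambda_j-\lambda_{j+1}|\le CB_j^0,\qquad\int_{-t}^t|\varphi_j|\le CB_j^0t^2\quad\text{for }R^{-1}\le t\le R .
\end{equation}
Put $B_j=2^{-j}+\sum_{i=0}^j2^{i-j}B_i^0$. Then
\begin{equation}\label{sumB}
\sum_{j<J}B_j\le C\int_{t_n^-}^{t_n^+}\beta(u_n,t)\frac{dt}t+C_\Lambda .
\end{equation}

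\smallskip
\noindent\emph{Step 2. The model at an active scale.} Fix an active $j$ and drop it from the notation. The convex function $\lambda\mapsto\int_{-1}^1(\varphi-\lambda s)_+\,ds$ is minimal at $0$. Its one-sided derivatives show that on $(-1,1)$ there is $\psi_0$ with $\mathbf 1_{\{\varphi>0\}}\le\psi_0\le\mathbf 1_{\{\varphi\ge0\}}$ and $\int s\psi_0=0$. Approximating $\psi_0$ in $L^1$, or taking $\psi=0$ if $\alpha_j=0$, we obtain a continuous $\psi$ supported in $(-1,1)$ with
\begin{equation}\label{psi}
0\le\psi\le1,\qquad\int\psi\varphi\ge\frac{\alpha_j}2,\qquad\Big|\int s\psi(s)\,ds\Big|\le\frac1\Lambda .
\end{equation}
Our model for the inverse boundary map is the $C^1$ function $Y$ given by $Y(0)=0$ and
\begin{equation}\label{Y}
\frac1{Y(s)}=\frac1s+\Lambda\int_s^{\operatorname{sgn}s}\psi,\qquad\text{so that}\qquad\frac{Y'}{Y^2}=\frac1{s^2}+\Lambda\psi .
\end{equation}
We have $\Lambda^{-1}\le Y(s)/s\le1$, and $Y(s)=s$ for $|s|\ge1$. The continuous function $\varrho=1/Y'$ satisfies $(2\Lambda)^{-1}\le\varrho\le\Lambda^2$ and $|\varrho(s)-1|\le C\Lambda^2|s|$. By Fubini's theorem,
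\begin{equation}\label{odd}
\Big|\int_{-1}^1\Big(\frac1{Y(s)}-\frac1s\Big)ds\Big|=\Lambda\Big|\int s\psi(s)\,ds\Big|\le1 .
\end{equation}

Next introduce the weight
\[
h(s)=1+\frac{|\varphi(s)|}{B\max(|s|,R^{-1})}.
\]
By \eqref{B0}, $\int_{-R}^Rh\le CR$, and the integral of $h/|s|$ over $R^{-1}\le|s|\le R$ is $O(\log L)$. Averaging over $\theta\in[0,L]$, we find $\theta$ such that the set
\[
\mathcal T=\{s:\ R^{-1}\le|s|\le R,\ \dist(\log h(s)-\theta,L\IZ)\le3\sqrt L\}
\]
satisfies
\begin{equation}\label{trans}
\int_{\mathcal T}h(s)\frac{ds}{|s|}\le CL^{-1/2}\log L .
\end{equation}
Let $\zeta:\IR\to[0,1]$ be continuous, equal to $0$ where this distance is at most $2\sqrt L$, and equal to $1$ where it is at least $3\sqrt L$. Everything chosen so far depends on the domain only.

\smallskip
\noindent\emph{Step 3. Construction of the map.} Harmonic maps with a prescribed dilatation were constructed in \cite{HS}. Our dilatation has to depend on the map itself, so we use a fixed point argument. Choose $K=K(\Lambda)$ so that $|\frac{\tau-1}{\tau+1}|\le\frac{K-1}{K+1}$ whenever
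\begin{equation}\label{range}
(2\Lambda)^{-1}\le\re\tau\le L^{10},\qquad|\tau|\le S^6 .
\end{equation}
Let $\cF$ be the family of $K$-quasiconformal maps of $\IH$ onto $\Omega$ that send $0,1,\infty$ to a fixed positively ordered triple of boundary points beginning with $0$. It is compact under uniform convergence, and uniformly quasisymmetric near $0$. For $w\in\cF$ let $x_n$ and $x_n+r_j$, $0\le j\le J$, be the preimages of the points of the graph over $u_n$ and $u_n+t_j$. Put
\[
w_j(z)=\frac{w(x_n+r_jz)-w(x_n)}{t_j},\qquad U_j=\re w_j .
\]
Thus $U_j(0)=0$ and $U_j(1)=1$.

Let $j$ be active and $U=U_j$. Apply Lemma \ref{le:correct} on $[-2S,2S]$ to $\varrho\circ U-(2\Lambda)^{-1}$, $h\circ U$ and $\theta$, and add $(2\Lambda)^{-1}$ to the resulting function. We obtain an analytic $\sigma$ with $\re\sigma\ge(2\Lambda)^{-1}$, $|\sigma|\le L^9$ and
\begin{equation}\label{select}
\int_{-2S}^{2S}\Big(|\re\sigma-\varrho(U)|-\frac1L\Big)_+h(U)\zeta(U)\,dx<e^{-\sqrt L/3}\int_{-2S}^{2S}h(U)\,dx .
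\end{equation}
These conditions are convex in $\sigma$ and, for fixed $\sigma$, open in $w$. Using a finite partition of unity on $\cF$, we may therefore let $\sigma\in H^\infty$ depend continuously on $w$.

We now localise $\sigma$. Let $I_0=\{(2S)^{-1}\le|x|\le2S\}$. Let $\chi$ be a $2S$-Lipschitz function supported in $I_0$, with $0\le\chi\le1$ and $\chi=1$ for $S^{-1}\le|x|\le S$. Let $\chi_0$ be the tent function on $[2S,4S]$ with $\int\chi_0\,dx/x=1$; then $0\le\chi_0\le4$. Put
\begin{gather*}
\kappa=\int\chi\,(\re\sigma-1)\frac{dx}x,\\
T_j=\mathcal H\big[\chi\,(\re\sigma-1)+\kappa_-\chi_0(x)+\kappa_+\chi_0(-x)\big].
\end{gather*}
The last two terms make $T_j(0)=0$. As $|\kappa|\le CL^9\log L$, we have $(2\Lambda)^{-1}\le1+\re T_j\le L^{10}$.

We claim that $|T_j|\le S^3$. Cauchy's theorem on a half-annulus shows that the integrals of $\sigma(x)/(x-x_0)$ over $\epsilon<|x-x_0|<10S$ are at most $2\pi L^9$ in modulus. Writing $\chi=\chi(x_0)+(\chi-\chi(x_0))$, we get $|T_j(x_0)|\le CS^2L^9$ for almost every real $|x_0|\le5S$. For the other real $x_0$ the claim is clear, and it passes to $\IH$ since $T_j\in H^2$. Schwarz's lemma at $0$ and at $\infty$ now gives
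\begin{equation}\label{decay}
|T_j(z)|\le S^5\min(|z|,|z|^{-1}).
\end{equation}

Choose a continuous $\vartheta_n:\cF\to[0,1]$ that equals $1$ if $r_{j+1}\le S^{-20}r_j$ for all $j<J$, and vanishes unless $r_{j+1}\le S^{-19}r_j$ for all $j<J$. Put
\[
\tau_n(z)=\vartheta_n(w)\sum_{j\text{ active}}T_j\Big(\frac{z-x_n}{r_j}\Big).
\]
If $\vartheta_n(w)>0$, the real parts of the terms have disjoint supports on $\IR$. Also $|\tau_n|\le3S^5$ by \eqref{decay}.

It remains to separate different values of $n$. As $n\to\infty$ we have $x_n\to0$, $r_0\to0$, and $\max(r_j/|x_n|,|x_n|/r_j)\to\infty$ for active $j$, uniformly in $j$ and in $w\in\cF$. So if $\Pi_n\to\infty$ slowly enough, the sets
\[
\mathcal A_n=\bigcup_{j\text{ active}}\{z:\ r_j/\Pi_n\le|z-x_n|\le\Pi_nr_j\}
\]
lie in annuli $\{\epsilon_n'\le|z|\le\epsilon_n\}$ that do not depend on $w$, with $0<\epsilon_n'<\epsilon_n\to0$. Pass to a subsequence so that these annuli are disjoint and $\Pi_n\ge2^nS^{20}$. Outside $\mathcal A_n$ we have $|\tau_n|\le3S^5/\Pi_n$, and $\re\tau_n=0$ on $\IR\setminus\mathcal A_n$. Hence
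\[
\tau[w]=1+\sum_n\tau_n
\]
satisfies \eqref{range}. It depends continuously on $w$, for locally uniform convergence in $\IH$.

Let $\mathcal C$ be the convex set of continuous $\mu$ on $\Omega$ with $|\mu|\le\frac{K-1}{K+1}$, with the topology of locally uniform convergence. By the measurable Riemann mapping theorem there is a unique $w_\mu\in\cF$ whose inverse has Beltrami coefficient $\mu$, and $\mu\mapsto w_\mu$ is continuous \cite[Chapter 5]{AIM}. The map
\[
\mu\longmapsto-\overline{\Big(\frac{\tau[w_\mu]-1}{\tau[w_\mu]+1}\Big)}\circ w_\mu^{-1}
\]
of $\mathcal C$ into itself factors continuously through the compact set $\cF$. By the Schauder--Tychonoff theorem it has a fixed point. The Beltrami coefficient of $w^{-1}$ is $-(w_{\bar z}/\overline{w_z})\circ w^{-1}$. So the corresponding map $w$ is harmonic, with $\tau=\tau[w]$. We fix this map from now on.

\smallskip
\noindent\emph{Step 4. A change of variables.} We write $o(1)$ for a quantity that can be made smaller than any prescribed function of $\Lambda$, uniformly in $j$, by taking $\eta$ small and then $n$ large. Consider any index $j$. Let $\widetilde\Phi$ and $\widetilde\tau$ be the functions associated with $w_j$, and put
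\[
U=U_j,\qquad V=\im w_j-\lambda_jU,\qquad N=|\widetilde\Phi(i)|,\qquad I=[-S^{10},S^{10}].
\]
On $2I$ write $\fa=\re\widetilde\tau$ and $f=V=\varphi_j(U)$. The function $U$ is increasing there; let $X$ be its inverse.

By Lemma \ref{le:flat}, $\widetilde\Phi/N-1$ is $o(1)$ in $L^1(2I)$. The same holds on every vertical segment and every centred semicircle in the half-disc over $2I$. Hence
\[
U(x)=N\Big(\int_0^x\fa+o(1)\Big)\qquad\text{on }2I.
\]
From $U(1)=1$ and \eqref{range} we get $L^{-10}/2\le N\le3\Lambda$ and
\begin{equation}\label{rough}
L^{-11}|x|\le|U(x)|\le L^{11}|x|\qquad\text{for }R^{-2}\le|x|\le2S^{10}.
\end{equation}
In particular $U(2I)\subset[-R,R]$, and $r_{j+1}/r_j=X(1/R)\in[S^{-22},S^{-20}]$. So $\vartheta_n(w)=1$ for large $n$. Since $V_y+iV_x=(1-i\lambda_j\widetilde\tau)\widetilde\Phi$ and $f=o(1)$, we also have $V=Ny+o(1)$ in the half-disc over $2I$.

We need a weighted version of the relation $U'\approx N\fa$. With $F_j=\int_{2I}|f|=o(1)$, we claim that
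\begin{equation}\label{weighted}
\int_I|f|\,|U'-N\fa|\,dx=o(1)F_j .
\end{equation}
Fix $\gamma\in(0,1)$ and apply Lemma \ref{le:stop} to $f_0=f\mathbf 1_{2I}$. Then $\ell=o(1)$. By odd reflection, $\nabla(V-Pf_0)=(0,N)+o(1)$ in the half-disc over $\frac32I$. Also $|\nabla Pf_0|\le P|f_0|/y$. Hence $|\widetilde\Phi(x+i\ell)-N|\le\gamma+o(1)$ whenever $x\in I$ and $\ell=\ell(x)>0$. By Lemma \ref{le:flat}, the mean of $|\widetilde\Phi-N|$ over $[x-5\ell,x+5\ell]$ is at most $\gamma+o(1)$. So on this interval $U$ oscillates by at most $C_\Lambda\ell$, and $f$ by $o(1)\ell$. Lemma \ref{le:stop}(i) then gives $|f|\le(C\gamma+o(1))\ell$ there. By Vitali's lemma and Lemma \ref{le:stop}(ii),
\[
\int_I|f|\,|\widetilde\Phi-N|\le C(\gamma+o(1))^2\gamma^{-1}F_j .
\]
As $\gamma$ is arbitrary and $|U'-N\fa|\le S^6|\widetilde\Phi-N|$, this proves \eqref{weighted}.

By \eqref{weighted} and \eqref{B0}, $\int_I|f|\le C_\Lambda B_j^0+o(1)F_j$. Rescaling to the next index gives
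\[
F_{j+1}\le C_\Lambda\Big(\int_I|f|+|\lambda_j-\lambda_{j+1}|\Big)\le C_\Lambda B_j^0+\tfrac12F_j .
\]
Since $F_0\le1$, we obtain $F_j\le C_\Lambda B_j$. For active $j$ it follows that $\int_Ih(U)|U'-N\fa|\,dx=o(1)$. In other words, for every Borel function $\Psi$ with $|\Psi|\le C_\Lambda h$,
\begin{equation}\label{change}
\int_I\Psi(U(x))\,N\fa(x)\,dx=\int_{U(I)}\Psi(s)\,ds+o(1).
\end{equation}

\smallskip
\noindent\emph{Step 5. The map follows the model.} Let $j$ be active, and put $q=S^{10}r_{j+1}/r_j\in[S^{-12},S^{-10}]$. For $S^{-5}q\le|x|\le2S^{10}$ no other term of $\tau$ contributes to the real part, so $\fa=1+\re T_j$ there. Let
\[
Z=\{x\in I_0:\ |\re\sigma-\varrho(U)|>2/L\}.
\]
By \eqref{rough}, $|\varrho(U)-1|\le1/L$ wherever $\chi\ne1$. Hence
\begin{equation}\label{match}
|\fa-\varrho(U)|\le3/L\qquad\text{for }S^{-5}q\le|x|\le2S,\ x\notin Z .
\end{equation}
By \eqref{change}, $\int_Ih(U)\,dx\le L^C$. So by \eqref{select}, the integral of $h(U)$ over $Z\setminus U^{-1}(\mathcal T)$ is at most $L^Ce^{-\sqrt L/3}$. Using \eqref{change} again, together with \eqref{trans}, we find
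\begin{equation}\label{bad}
\int_{U(Z)}h(s)\frac{ds}{|s|}\le L^{-1/3}=\Lambda^{-10}.
\end{equation}

Formula \eqref{change} also gives $NX(s)=\int_0^sds'/\fa(X(s'))+o(1)$. We compare this with $Y(s)=\int_0^sds'/\varrho(s')$, for $S^{-2}q\le|X(s)|\le2S$. Both integrands are at most $2\Lambda$. By \eqref{bad}, the set $U(Z)$ contributes $O(\Lambda^{-9}|s|)$ to the difference. By \eqref{rough}, so does the set where $|X|\le S^{-5}q$. On the remainder we use \eqref{match}. Thus $NX=Y+O(\Lambda^{-9}|s|)$. Taking first $s=1$, and then using $|Y(s)|\ge|s|/\Lambda$, we conclude that
\begin{equation}\label{XY}
N=1+O(\Lambda^{-8}),\qquad X=Y\big(1+O(\Lambda^{-8})\big)\quad\text{for }S^{-2}q\le|X|\le2S .
\end{equation}

In particular, the four endpoints of $U(I_0)$ agree with those of $I_0$ up to factors $1+O(\Lambda^{-8})$. By \eqref{change} and \eqref{XY},
\[
N\kappa=\int_{I_0}N\fa\,\frac{dx}x=\int_{U(I_0)}\frac{ds}{Y(s)}+O(\Lambda^{-7}\log\Lambda).
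\]
So \eqref{odd} gives $|\kappa|\le2$. Therefore, on the part of $I\setminus I_0$ where $|x|\ge S^{-2}q$,
\begin{equation}\label{outer}
1\le\fa\le9\qquad\text{and}\qquad c\le U(x)/x\le C .
\end{equation}

\smallskip
\noindent\emph{Step 6. Growth of the derivative.} Let $j$ still be active, and put $k(x)=\max(|x|,q)^{-2}-S^{-20}$. By \eqref{carleman} and \eqref{change},
\[
2\big(\cM_q(V)-\cM_{S^{10}}(V)\big)=\int_Ifk\,dx=\int_{U(I)}\varphi\,\frac{k(X)}{N\fa(X)}\,ds+o(1)B .
\]
Write $k(X)/(N\fa(X))=\Lambda\psi+e$. We estimate the error $e$ in three regions.

On $U(Z)$ we have $|e|\le C\Lambda^3s^{-2}$, so $\int|\varphi e|\le C\Lambda^{-7}B$ by \eqref{bad}. Where $|X|\le S^{-2}q$, we have $|s|\le CS^{-2}q$ and $|e|\le C\Lambda q^{-2}$, so $\int|\varphi e|\le C\Lambda S^{-4}B$ by \eqref{B0}. Everywhere else $|e|\le C/(s^2+q^2)$. On $U(I_0\setminus Z)$ this follows from \eqref{Y}, \eqref{match} and \eqref{XY}, and off $U(I_0)$ from \eqref{outer}. By \eqref{B0} this last region contributes $O(B\log\Lambda)$. In view of \eqref{psi},
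\begin{equation}\label{gain}
\cM_q(V)-\cM_{S^{10}}(V)\ge\tfrac14\Lambda\alpha_j-CB_j\log\Lambda .
\end{equation}

For every $j\le J$ put $M_j=(t_j/r_j)\cM_{S^{10}}(V)$. By Step 4, $M_j=(\frac\pi2+o(1))|\Phi(x_n+ir_j)|$. By Lemma \ref{le:flat}, $M_{j+1}/M_j=1+o(1)$. Rescaling gives
\[
M_{j+1}=\frac{t_j}{r_j}\big(\cM_q(V)+(\lambda_j-\lambda_{j+1})\cM_q(U)\big).
\]
For active $j$ we have $|\widetilde\tau|\le2$ on the semicircle $|z|=q$, by \eqref{decay} and the separation in Step 3. Together with $|U(q)|\le Cq$ and $|\nabla U|=|\widetilde\tau\widetilde\Phi|$, this gives $|\cM_q(U)|\le C$. So \eqref{gain} and \eqref{B0} yield
\[
\log\frac{M_{j+1}}{M_j}\ge c\Lambda\alpha_j-CB_j\log\Lambda\qquad\text{for active }j .
\]
For inactive $j$ the left side is at least $-1$. Summing, and using \eqref{offset} and \eqref{sumB}, we get
\[
\log\frac{M_J}{M_0}\ge\int_{t_n^-}^{t_n^+}\Big(\frac{c\Lambda}{\log\Lambda}\,\alpha(u_n,t)-C(\log\Lambda)\,\beta(u_n,t)\Big)\frac{dt}t-C_\Lambda\sqrt{\Theta_n}.
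\]
Choose $\Lambda$ so large that $C\log\Lambda\ge2$ and $c\Lambda\ge C\Lambda_0\log^2\Lambda$. The right side is then at least $2\Theta_n-C_\Lambda\sqrt{\Theta_n}$. The proposition follows with $y_n^+=r_0$ and $y_n^-=r_J$; the bound for $y_n^+$ comes from the H\"older continuity of $w$ near $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Theorem \ref{th:space} gives (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is trivial. Suppose that (iii) fails. Then, with $t_n^+=1$, there are $\Lambda_1$, $\xi_n$ and $t_n^-$ such that
\begin{equation}\label{fail}
\int_{t_n^-}^{t_n^+}\big(\Lambda_1a(\xi_n,t)-b(\xi_n,t)\big)\frac{dt}t\to\infty .
\end{equation}
After passing to a subsequence and applying a rigid motion, we have $\xi_n=u_n+i\phi(u_n)\to0$, where $\Omega=\{v>\phi(u)\}$ near $0$ and $\phi:\IR\to\IR$ is $M$-Lipschitz. For small $t$,
\[
a(\xi_n,t)\le\alpha(u_n,t),\qquad\beta(u_n,t)\le C_M\,(a+b)(\xi_n,(M+2)t).
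\]
The first inequality is clear. So is the second, if the optimal half-plane lies above a line whose slope is at most $M+1$ in modulus. Any other half-plane misses a fixed part of the cone $\xi_n+\{v>M|u|\}$; then $b\ge c_M$, and the inequality is trivial. Hence \eqref{fail} implies \eqref{Theta} for some $\Lambda_0$.

The linear map $u+iv\mapsto u+i\epsilon v$ multiplies both $\alpha$ and $\beta$ by $\epsilon$. So it preserves \eqref{Theta} \emph{with the same} $\Lambda_0$. Composition with this map or its inverse preserves harmonicity, quasiconformality and the Lipschitz property. We may therefore assume that $\Omega$ is $\eta$-flat at $0$, with $\eta$ as in Proposition \ref{pr:construct}.

The resulting map satisfies $|\Phi(x_n+iy_n^+)|\ge c(y_n^+)^{1/100}\ge e^{-C\sqrt{\Theta_n}}$. Hence $|\Phi(x_n+iy_n^-)|\to\infty$. Composing with a M\"obius map of $\ID$ onto $\IH$, we see that (ii) fails.
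\end{proof}

\section{Proof of Theorem \ref{th:end} and Corollary \ref{co}: the endpoint}\label{se:end}

\begin{proof}[Proof of Theorem \ref{th:end}]
Sufficiency is contained in Theorem \ref{th:space}. If \eqref{C*} fails, then \eqref{fail} holds with some $t_n^+\le1$. After a linear change of the target as above, Proposition \ref{pr:construct} provides a harmonic map $w$. Its derivative at $x_n+iy_n^+$ may now be very small. We restore it by a change of variables that costs little in $L^{2,1}$. Constants may now depend on $w$.

Consider a half-annulus $A=\{z\in\IH:\rho<|z-x|<e^l\rho\}$ near $0$, where $x\in\IR$ and $l$ exceeds a large absolute constant $l_0$. Choose a smooth function $H$ with $|H'|,|H''|,|H'''|\le1/10$ such that
\begin{gather*}
H(s)=-l/20\quad\text{for }s\le\log\rho,\qquad H(s)=0\quad\text{for }s\ge l+\log\rho,\\
H(s)=(s-l-\log\rho)/20+O(1)\quad\text{in between}.
\end{gather*}
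In the coordinate $s+i\theta=\log(z-x)$ define $p_A$ by
\[
s+i\theta\longmapsto s+i\theta+H(s)+iH'(s)\sin\theta\cos\theta .
\]
This is a $3$-quasiconformal diffeomorphism of $\IH$. It is the identity beyond $A$, and a homothety of ratio $e^{-l/20}$ in the half-disc enclosed by $A$. Direct differentiation gives
\[
|Dp_A|\approx e^H,\qquad|\bar\partial p_A|\lesssim|Dp_A|\sin\theta,\qquad|D^2p_A|\lesssim|Dp_A|/|z-x| .
\]

We shall choose half-annuli $A_1,A_2,\dots$ tending to $0$, so that the outer half-disc of each one misses all earlier half-annuli. Then $p=\lim_kp_{A_1}\circ\dots\circ p_{A_k}$ is a $3$-quasiconformal diffeomorphism of $\IH$. On $A_k$ it equals $p_{A_k}$ followed by a homothety, and elsewhere it is locally a homothety. Put $\widetilde w=w\circ p^{-1}$. This map is quasiconformal, and harmonic off the sets $p(A_k)$.

Since $w$ is harmonic, $\Delta(w\circ Q)=O(|D^2w||Q_z||Q_{\bar z}|+|Dw||\Delta Q|)$ for smooth $Q$. Also $|Dw|+y|D^2w|\lesssim|\Phi|$ near $0$. So for $z=x+re^{i\theta}$ in one of the half-annuli $A$,
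\[
|\Delta\widetilde w|(p(z))\lesssim\frac{|\Phi(z)|}{r|Dp(z)|^2}\lesssim\frac{|\Phi(x+ir)|}{r|Dp(z)|^2}\,(\sin\theta)^{-1/100}.
\]
Hence the $L^{2,1}$ norm of $\Delta\widetilde w$ on the image of a layer $r\le|z-x|\le2r$ is $\lesssim|\Phi(x+ir)|/|Dp(x+ir)|$. The denominator grows like $r^{1/20}$, and the numerator at most like $r^{1/100}$. Summing over the layers, we get
\begin{equation}\label{cost}
\|\Delta\widetilde w\|_{L^{2,1}(p(A))}\lesssim|\Phi(x+i\rho)|\,e^{l/20}/\kappa,
\end{equation}
where $\kappa\le1$ is the ratio of the homothety produced by the earlier half-annuli.

Let $\rho_n=4\max(|x_n|,y_n^+)$. Pass to a subsequence such that $\Theta_n\ge n$, and $\rho_{n+1}^{1/2}$ is smaller than $y_n^-$ and, if $x_n\ne0$, than $|x_n|/2$. At stage $n$ we add at most two half-annuli. Each time we choose $l$ so that the right side of \eqref{cost} equals $2^{-n}$, and we omit the half-annulus if this gives $l\le l_0$.

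The first half-annulus has centre $0$ and inner radius $\rho_n$. As $|\Phi(i\rho_n)|\gtrsim\rho_n^{1/100}$, we have $l\le\frac15\log(1/\rho_n)+C$. So the outer radius is at most $\rho_n^{1/2}$. Whether or not it is omitted, the new ratio $\kappa'$ in $|z|<\rho_n$ satisfies $|\Phi(i\rho_n)|/\kappa'\gtrsim2^{-n}$. Thus
\[
|\Phi(x_n+2iy_n^+)|/\kappa'\gtrsim2^{-n}(y_n^+/\rho_n)^{1/100}.
\]
If $\rho_n/y_n^+$ is below a large constant, the stage ends here. Otherwise $\rho_n=4|x_n|$, and we add a second half-annulus with centre $x_n$ and inner radius $2y_n^+$. Now $l\le\frac15\log(\rho_n/y_n^+)+C$, so its outer radius is at most $|x_n|/2$. The required disjointness follows.

In all cases $p$ is a homothety along the segment joining the points $x_n+iy_n^\pm$, and $|D\widetilde w|\gtrsim2^{-n}$ at $p(x_n+iy_n^+)$. Therefore $|D\widetilde w|\gtrsim2^{-n}e^{\Theta_n}\to\infty$ at $p(x_n+iy_n^-)$. On the other hand, $\Delta\widetilde w$ has bounded support and belongs to $L^{2,1}$ by \eqref{cost}. Transferring $\widetilde w$ to $\ID$ proves the necessity of \eqref{C*}.

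Next we separate the two conditions. Let $\Omega$ be smooth away from $0$, and given near $0$ by $v>|u|\,m(\log(1/|u|))$. Here $m$ is smooth, and bounded together with its first two derivatives. It equals $1$ on the intervals $[2^k,2^k+k]$, and $-1$ at distance at least $1$ from them. We have $a(0,t)\gtrsim1$ when $\log(1/t)\in[2^k,2^k+k-1]$, so \eqref{C*} fails. On the other hand, as $r\to0$,
\[
\int_r^1a(0,t)\frac{dt}t=O\Big(\big(\log\log\tfrac1r\big)^2\Big),\qquad\int_r^1b(0,t)\frac{dt}t\gtrsim\log\tfrac1r .
\]
For $\xi\ne0$, the numbers $a(\xi,t)$ and $b(\xi,t)$ are $O(t/|\xi|)$ when $t\le|\xi|$. When $t\ge|\xi|$ they differ from their values at $0$ by $O(|\xi|/t)$. So \eqref{C} holds.

The last assertion follows from the example in \cite{KS}. For $0<\gamma<1/2$, the map $w_0(z)=z\log^\gamma(e/|z|^2)$ is a quasiconformal self-map of $\ID$ that is not Lipschitz, and $|\Delta w_0|\lesssim|z|^{-1}\log^{\gamma-1}(e/|z|^2)$. Thus $\Delta w_0\in L^{2,q}$ as soon as $q(1-\gamma)>1$.
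\end{proof}

\begin{proof}[Proof of Corollary \ref{co}]
Since $b\ge0$, the integral condition implies \eqref{C*}, and Theorem \ref{th:space} applies. If the unit normal has modulus of continuity $\omega$, then $a(\xi,t)\lesssim\omega(Ct)$. A uniform interior ball condition gives $a(\xi,t)\lesssim t$. For a convex domain $b=0$, so the integral condition coincides with \eqref{C}, and its necessity follows from Theorem \ref{th:main}.
\end{proof}

\begin{remark}\label{re:open}
The graph structure of the boundary is used essentially in Section \ref{se:nec}, where one linear map flattens all small scales at once. We do not know whether \eqref{C} and \eqref{C*} are necessary for arbitrary quasidiscs, or in dimensions $d\ge3$.
\end{remark}

\end{document}
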